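\documentclass[oneside,english,reqno]{amsart}
\usepackage{amssymb}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\def\trace{{\rm trace}}
\def\E{{\sf E}}
\def\Pr{{\sf P}}
\def\T{^{\sf T}}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{How many times must the bat fly by?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Benjamini, Kozma, Lov\'asz, Romik and Tardos showed that the spectral
gap of a node-transitive graph on $n$ nodes can be estimated from
polynomially many returns of a random walk to one node. We determine
the degree of the polynomial. For every $K>1$, locating the gap in an
interval of ratio $K$ takes $n^{\gamma(K)+o(1)}$ returns in the worst
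case, where $\gamma$ is an explicit function. It equals $1+2/K$ for
$K\ge 4/(\pi-2)$, and is asymptotic to $\pi/\sqrt{2(K-1)}$ as
$K\to1$. The procedure does not need to know $n$, and the lower bound
holds for simple unweighted Cayley graphs of the groups $\Z_2^k$.
\end{abstract}
\maketitle

\section{Introduction}

The spelunker of \cite{BKLRT} lies in a dark cave and notes the times
at which a bat passes him. He has been promised that, if the cave is
symmetric enough, a polynomial number of passes will tell him how well
connected it is. Since his supplies are limited, he would like to know
which polynomial.

Let $G$ be a connected simple graph on $n>1$ nodes whose automorphism
group is node-transitive. A simple random walk starts at a node $r$,
and we are told only the times $0<T_1<T_2<\dots$ at which it is back
at $r$. Write $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ for the
eigenvalues of the transition matrix $M$, and $\tau=1-\lambda_2$ for
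the {\it spectral gap}. For $K>1$, we call $\hat\tau$ a {\it
$K$-estimate} if $\tau\le\hat\tau\le K\tau$. Let $m_K(n)$ be the least
$m$ for which some (possibly randomized) function of $T_1,\dots,T_m$
is a $K$-estimate with probability at least $2/3$, for every such
graph with at most $n$ nodes.

The main result of Benjamini, Kozma, Lov\'asz, Romik and Tardos
\cite{BKLRT} is that $m_K(n)$ is bounded by a polynomial in $n$. For
$K=1+\eps$ their procedure uses $n^{O(1/\eps)}$ returns. Must the
degree grow as $\eps\to0$? What is the best degree for a given $K$?

The answer is easiest to state by giving $K$ as a function of the
degree $\gamma>1$. We put
\begin{equation}\label{EASY}
\frac1K=\frac{\gamma-1}{2}\qquad\text{if }\gamma\le\frac\pi2 .
\end{equation}
If $\gamma>\pi/2$, then there are unique $\alpha,u\in(0,\pi/2)$ with
\begin{equation}\label{ANGLES}
\frac{\pi-\alpha}{\sin\alpha}=\gamma,\qquad
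\gamma u+\arctan(\cos\alpha\tan u)=\pi,
\end{equation}
and we put
\begin{equation}\label{HARD}
\frac1K=\frac{(\pi-\alpha)\cos u+\arctan(\tan\alpha\cos u)}{\pi}.
\end{equation}
We will see that this defines a continuous decreasing bijection of
$(1,\infty)$ onto itself. Denote its inverse by $\gamma(K)$.

\begin{thm}\label{MAIN}
For every $K>1$ we have $m_K(n)=n^{\gamma(K)+o(1)}$. More precisely:

{\rm (a)} There is a procedure, given only $K$ and $0<\delta<1/2$,
which with probability at least $1-\delta$ stops after at most
$Cn^{\gamma(K)}(\ln 2n)^C\ln(1/\delta)$ returns and outputs a
$K$-estimate. Here $C$ depends only on $K$.

{\rm (b)} For every $\eps>0$ and all large $n$, there are two
connected simple Cayley graphs on a group $\Z_2^k$ of order at most
$n$, of the same degree $d\le n^\eps$, whose spectral gaps differ by a
factor greater than $K$, while the distributions of their first
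$\lfloor n^{\gamma(K)-\eps}\rfloor$ return times have total variation
distance $o(1)$.
\end{thm}

In particular, the degree $O(1/\eps)$ can be lowered to
$(1+o(1))\pi/\sqrt{2\eps}$ and no further. So no procedure gets by
with a number of returns that is polynomial in both $n$ and $1/\eps$.

Both parts rest on one extremal problem for sums of exponentials,
which is solved by an explicit potential in a half-plane. For part
(b) we must also realize the extremal sum as the difference of the
spectra of two transitive graphs. This has to be done to within a high
negative power of $n$, without the help of edge weights.

We know of no earlier improvement of the bound in \cite{BKLRT}. Much
more is known when the whole trajectory is visible: see Hsu et al.\
\cite{HKLPSW} for the spectral gap, and Ben-Hamou, Oliveira and Peres
\cite{BOP} for the size, the mixing time, and procedures that decide
for themselves when to stop. Cohen-Steiner, Kong, Sohler and Valiant
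\cite{CKSV} use return probabilities to approximate the distribution
of eigenvalues in the Wasserstein distance. Lower bounds for that
problem were proved in \cite{JMSS} for weighted and in \cite{PWYY} for
unweighted graphs. That distance, however, hardly notices a single
eigenvalue. The idea of obtaining an estimator by duality from the
maximum principle comes from work on population recovery
\cite{MS,PSW,DOS}. Our graphs use random Cayley graphs as in Alon and
Roichman \cite{AR}, and the rounding in Section \ref{ROUNDING} is a
form of sigma-delta quantization (see \cite{DD}).

\section{Examples}

\begin{example}
The two formulas for the exponent meet at $K=4/(\pi-2)\approx3.50$. A
$4$-estimate takes $n^{3/2+o(1)}$ returns. Solving (\ref{ANGLES})
numerically, we find that the best ratio obtainable from $n^{2+o(1)}$
returns is about $2.15$, and from $n^{3+o(1)}$ returns about $1.44$. A
relative error of $\pm\eps$ corresponds to $K=(1+\eps)/(1-\eps)$, and
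so to an exponent asymptotic to $\pi/(2\sqrt\eps)$.
\end{example}

\begin{example}
The following rough computation is not used later, but it explains
the value $1+2/K$. Suppose that nearly all eigenvalues are close to a
number $a$ slightly below $1$, and we must decide whether there is
also one eigenvalue $\lambda=a^{1/K}$. The probability of being at $r$
at time $k$ is about $a^k+1/n$, and $\lambda$ adds $\lambda^k/n$ to
it. To notice this we need about $n^2(a^k+1/n)\lambda^{-2k}$ trials.
For $K\ge2$ the best choice is $a^k\approx1/n$, which gives
$n^{1+2/K}$.

This ignores the possibility that the other eigenvalues shift so as to
cancel the contribution of $\lambda$. We will see that such
cancellation raises the exponent when $K<4/(\pi-2)$.
\end{example}

\section{Preparation: return probabilities and a potential}

Below, $c$ and $C$ are positive constants that may change from line to
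line. They depend only on $K$ and on parameters said to be fixed. We
write $x_+=\max(x,0)$. For a signed measure $\sigma$, we denote its
total variation by $\|\sigma\|$ and its Laplace transform by
$\hat\sigma(t)=\int e^{-ty}\,d\sigma(y)$.

\subsection{Return probabilities}

Let $P_k$ be the probability that the walk is at $r$ at time $k$, and
let $s_k=\Pr(T_1=k)$. The increments $T_{i+1}-T_i$ are independent
copies of $T_1$. As in \cite{BKLRT}, we use the standard identities
\begin{equation}\label{BASIC}
\E(T_1)=n,\qquad P_k=\frac1n\trace(M^k),\qquad
1-\sum_{k\ge1}s_kz^k=\Bigl(\sum_{k\ge0}P_kz^k\Bigr)^{-1}.
\end{equation}

By assigning independent exponential durations of mean $1$ to the
steps, the observer can simulate the indicator $X_t$ of the event that
the continuous time walk is at $r$ at time $t$. Its expectation is
\begin{equation}\label{HEAT}
p(t)=\frac1n\sum_{i=1}^n e^{-t(1-\lambda_i)}.
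\end{equation}
Lyons and Oveis Gharan \cite[Theorem 1.3]{LO} proved that in a
connected regular graph, at most $10n\sqrt x$ of the indices $i\ge2$
satisfy $1-\lambda_i\le x$. (They state this for the lazy walk.) Hence
\begin{equation}\label{DECAY}
\tau\ge\frac1{100n^2},\qquad p(t)\le\frac1n+\frac{9}{\sqrt t}.
\end{equation}
A sum of at most $k+1$ of the durations is at most $2k+2$ with
probability at least $1/2$. So for $k\ge1$, the expected number of
returns in the first $k$ steps is at most
\begin{equation}\label{VISITS}
\sum_{j=0}^kP_j\le2\int_0^{2k+2}p(t)\,dt\le
C\Bigl(\frac kn+\sqrt k\Bigr).
\end{equation}

\subsection{A potential in the half-plane}

Fix $\gamma>1$, and let $\kappa$ be the value of $1/K$ given by
(\ref{EASY}) or (\ref{HARD}). For $x\ge0$, put
\[
h=\frac{\gamma-1}2,\qquad \omega(x)=\frac{(1-x)_+}2,\qquad
f(x)=1+h-x-\omega(x).
\]
Thus $f(0)=\gamma/2$, and $f$ has slope $-1/2$ on $(0,1)$ and slope
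$-1$ on $(1,\infty)$.

\begin{lemma}\label{POTENTIAL}
We have $0<\kappa<1$ and $\kappa\le h$. There are a number $b>0$ and a
positive measure $\nu$ on $(0,b]$ such that
\begin{equation}\label{GREEN}
\varphi(z)=\int\ln\Bigl|\frac{z+t}{z-t}\Bigr|\,d\nu(t)
\end{equation}
is bounded and continuous for $\Re z>0$, tends to $0$ at the nonzero
points of the imaginary axis, and has the following properties.

{\rm (i)} $\varphi=f$ on $(0,b]$, and $\varphi\ge f$ on $(0,\infty)$.

{\rm (ii)} $\varphi(x)+(1-\kappa)x\ge1$ for $x\ge1$.

{\rm (iii)} If $\gamma>\pi/2$, then $b>1$, and equality holds in
{\rm (ii)} at some $x_0>b$.
\end{lemma}

\begin{proof}
If $\gamma\le\pi/2$, let $b=2\gamma/\pi$ and $\Psi(S)=(S-1)/2$. If
$\gamma>\pi/2$, let $b=1/\sin\alpha$ and
\[
\Psi(S)=-1+\Bigl(1-\frac\alpha\pi\Bigr)S+\frac1\pi\arctan(S\tan\alpha).
\]
In both cases $\Psi$ is analytic for $\Re S>0$ and increasing on
$[0,1]$, with $\Psi(1)=0$, and $\Psi(S)=\gamma S/(\pi b)+O(1)$ as
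$S\to\infty$. On $\C\setminus[-b,b]$ let $S(z)=\sqrt{1-b^2/z^2}$, with
positive real part. Since $\Psi(S(z))=O(z^{-2})$ at infinity, it has a
single-valued primitive $\Phi$ vanishing at infinity. Put
$\varphi=\Re\Phi$. The function $\Phi$ is odd and is real for real
$z$. So $\varphi(\bar z)=\varphi(z)$, and $\varphi$ vanishes on the
imaginary axis.

As $z$ tends to $x\in(0,b)$ from above, $S(z)$ tends to
$i\sqrt{b^2/x^2-1}$. In the second case, the modulus of this limit
exceeds $\cot\alpha$ exactly when $x<1$. The boundary value of
$\arctan$ at $iv$ has real part $0$ for $0<v<1$ and $\pi/2$ for $v>1$,
and has positive imaginary part. Thus in both cases
\begin{equation}\label{SLIT}
\Re\Phi'(x+i0)=f'(x),\qquad \Im\Phi'(x+i0)>0\qquad(0<x<b,\ x\ne1).
\end{equation}
The singularity of $\Phi'$ at $1$ is at worst logarithmic, so
$\varphi$ extends continuously to $(0,b]$. Near $0$ in the first
quadrant we have $\Phi'(z)=i\gamma/(\pi z)+O(1)$, and hence
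\[
\varphi(z)=\frac\gamma\pi\Bigl(\frac\pi2-\arg z\Bigr)+o(1).
\]
So $\varphi$ is bounded and $\varphi(0+)=f(0)$. By (\ref{SLIT}) we get
$\varphi=f$ on $(0,b]$.

The inequality in (\ref{SLIT}) says that $\varphi$ decreases as we
leave this segment vertically. So $\varphi$ is superharmonic in the
right half-plane, with Riesz measure on $(0,b]$. It is bounded and
vanishes on the boundary except at one point, so its greatest harmonic
minorant is $0$. The Riesz decomposition now gives (\ref{GREEN}). On
$[b,\infty)$ the function $\varphi$ is convex, and
$\varphi'(b+)=\Psi(0)=f'(b-)$. Since $f$ is concave, (i) follows.

If $\gamma\le\pi/2$, then $\kappa=h<1/2$, and $\varphi'\ge-1/2$ on
$[1,\infty)$. Together with $\varphi(1)\ge f(1)=h$, this gives (ii).

Let $\gamma>\pi/2$. Then $\kappa=1+\Psi(\cos u)\in(0,1)$. For
$x=b/\sin v$ with $0<v<\pi/2$, we have $\varphi'(x)=\Psi(\cos v)$ and
\[
\varphi(x)-x\varphi'(x)=\frac{\gamma v+\arctan(\cos\alpha\tan v)}{\pi}.
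\]
Indeed, both sides tend to $0$ as $v\to0$, and both have derivative
\[
\frac1\pi\Bigl(\gamma+\frac{\cos\alpha}{1-\sin^2\alpha\sin^2v}\Bigr)
\]
with respect to $v$. By (\ref{ANGLES}), the tangent to $\varphi$ at
$x_0=b/\sin u$ is therefore the line $1-(1-\kappa)x$. This proves
(iii), and by convexity it proves (ii) for $x\ge b$. On $[1,b]$ the
left side of (ii) equals $1+h-\kappa x$, which is decreasing, so (ii)
holds there too. Taking $x=1$ gives $\kappa\le h$.
\end{proof}

\begin{lemma}\label{EXPONENT}
The map $\gamma\mapsto\kappa$ is a continuous increasing bijection
from $(1,\infty)$ to $(0,1)$, and $\gamma\sim\pi/\sqrt{2(1-\kappa)}$
as $\kappa\to1$.
\end{lemma}

\begin{proof}
Continuity needs checking only as $\gamma\downarrow\pi/2$. Then
$\alpha\to\pi/2$. Since $\gamma u\le\pi^2/4+o(1)$, equation
(\ref{ANGLES}) forces $u\to\pi/2$ and $\arctan(\cos\alpha\tan
u)\to\pi-\pi^2/4$. The product of $\cos\alpha\tan u$ and
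$\tan\alpha\cos u$ tends to $1$. So the arctangent in (\ref{HARD})
tends to $\pi^2/4-\pi/2$, and $\kappa\to(\pi-2)/4$, in agreement with
(\ref{EASY}).

Let $\pi/2<\gamma<\tilde\gamma$, and let $\tilde\varphi$ be the
potential belonging to $\tilde\gamma$. By Lemma \ref{POTENTIAL}(i) we
have $\tilde\varphi\ge(1+c)\varphi$ on $(0,b]$ for some $c>0$, and by
the minimum principle this holds in the whole half-plane. By (ii) and
(iii), $1-\kappa=\max_{x\ge1}(1-\varphi(x))/x$. Hence $\kappa$ is
strictly increasing.

Finally, as $\gamma\to\infty$, (\ref{ANGLES}) gives $\alpha\to0$ and
$u\sim\pi/\gamma$, and then (\ref{HARD}) gives $1-\kappa\sim u^2/2$.
\end{proof}

\section{Hiding one exponential}

How well can $e^{-\kappa t}$ be cancelled by exponentials $e^{-yt}$
with $y\ge1$, if their coefficients have total size $e^L$? We measure
the error at time $t$ in units of $e^{(L-t)_+/2}=e^{L\omega(t/L)}$;
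with $L\approx\ln n$, this will be the shape of the sampling noise.
We show that the answer is $e^{-hL+o(L)}$. The first lemma says, in
dual form, that one cannot do better.

\begin{lemma}\label{DUAL}
For $L\ge1$ there is a signed measure $w$ on $[0,CL]$ such that
\[
\hat w(\kappa)=1,\qquad |\hat w(y)|\le CLe^{-L}\quad(y\ge1),\qquad
\int e^{(L-t)_+/2}\,d|w|(t)\le CLe^{hL}.
\]
\end{lemma}

\begin{proof}
Let $J=[0,L\max(b,1)+1]$, and give $C(J)$ the norm
$\|F\|=\max_Je^{-(L-t)_+/2}|F(t)|$. Let $F(t)=Ae^{-\kappa
t}+\hat\sigma(t)$, where $A$ is real and $\sigma$ is a finite signed
measure on $[1,\infty)$. We claim that
\begin{equation}\label{STABLE}
|A|\le CL\max\bigl(e^{hL}\|F\|,\ e^{-L}\|\sigma\|\bigr).
\end{equation}
By homogeneity, we may assume that the maximum is at most $1$ and show
$|A|\le CL$. The function
\[
Z(t)=e^t\bigl(e^\kappa F(t+1)-F(t)\bigr)
=\int e^{-t(y-1)}(e^{\kappa-y}-1)\,d\sigma(y)
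\]
is analytic for $\Re t>0$, continuous up to the boundary, and bounded
by $e^L$. For $0<x\le b$, the first expression gives
\[
|Z(Lx)|\le4e^{L(x+\omega(x)-h)}=4e^{L(1-\varphi(x))}.
\]
In the half-plane slit along $(0,b]$, the function
$\ln|Z(Lz)|+L\varphi(z)$ is subharmonic and bounded above. Its
boundary values, except possibly at $0$ and $\infty$, are at most
$L+\ln4$. By the maximum principle the same bound holds everywhere.
Using $\varphi\ge0$ and Lemma \ref{POTENTIAL}(ii), we get for $t\ge L$
\[
\bigl|e^{\kappa(t+1)}F(t+1)-e^{\kappa t}F(t)\bigr|
=e^{-(1-\kappa)t}|Z(t)|\le4\min\bigl(1,e^{L-(1-\kappa)t}\bigr).
\]
The sum of these bounds over $t=L,L+1,\dots$ is $O(L)$. Moreover
$|e^{\kappa L}F(L)|\le e^{(\kappa-h)L}\le1$, and $e^{\kappa t}F(t)\to
A$. This proves (\ref{STABLE}).

By (\ref{STABLE}) and the Hahn--Banach theorem, the functional
$(F,\sigma)\mapsto A$ extends, with the same bound, to all pairs
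consisting of a function in $C(J)$ and a finite signed measure on
$[1,\infty)$. Write the extension as $\int F\,dw+\Lambda(\sigma)$.
Then $w$ satisfies the last inequality of the lemma, and
$|\Lambda(\sigma)|\le CLe^{-L}\|\sigma\|$. Taking $A=1$ and $\sigma=0$
gives $\hat w(\kappa)=1$. Taking $A=0$ and $\sigma$ a unit mass at $y$
gives the bound on $\hat w(y)$.
\end{proof}

The graph may have many eigenvalues that correspond to $\kappa<y<1$,
and we do not want them to cancel each other. Squaring takes care of
this.

\begin{lemma}\label{FILTER}
For $L\ge2$ there is a signed measure $w$ on $[0,CL]$ such that, with
$\zeta=ce^{-hL}$,

{\rm (i)} $\hat w(y)\ge e^{-Ly}$ for $y\ge0$;

{\rm (ii)} $\hat w(y)\ge1/4$ for $\kappa\le y\le\kappa(1+\zeta)$, and
$\kappa(1+\zeta)<1$;

{\rm (iii)} $\hat w(y)\le CL^2e^{-L}$ for $y\ge1$;

{\rm (iv)} $\int e^{(L-t)_+/2}\,d|w|(t)\le CL^2e^{hL}$.
\end{lemma}

\begin{proof}
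Take $w_1$ from Lemma \ref{DUAL} with $L/2$ in place of $L$, and let
$w$ be $w_1*w_1$ plus a unit mass at $L$. Then $\hat w(y)=\hat
w_1(y)^2+e^{-Ly}$, which gives (i) and (iii). Since $|\hat w_1'|\le
CL^2e^{hL/2}\le Ce^{hL}$, we get (ii). For (iv), use
$(L-t-t')_+\le(L/2-t)_++(L/2-t')_+$.
\end{proof}

Next we show that the cancellation allowed by (\ref{STABLE}) does
occur.

\begin{lemma}\label{HIDE}
Fix $\eta>0$ and finitely many points $t_k\ge0$. For all large $L$
there is a signed measure $\sigma$ on $[1,\infty)$ with $\|\sigma\|\le
e^{(1+\eta)L}$, such that $F(t)=e^{-\kappa t}+\hat\sigma(t)$ vanishes
at the points $t_k$ and satisfies
\[
|F(t)|\le e^{(\eta-h)L+(L-t)_+/2}\qquad(t\ge0).
\]
\end{lemma}

\begin{proof}
Multiplying $F$ by $\prod_k(1-e^{t_k-t})$ preserves its form, and
increases $|F|$ and $1+\|\sigma\|$ by at most a constant factor. So we
may ignore the points $t_k$. It also suffices to prove the bounds for
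small $\eta$, up to constant factors, and with $3\eta$ in place of
$\eta$. If $\gamma\le\pi/2$, then $\kappa=h<1/2$, and $\sigma=0$
works. Assume $\gamma>\pi/2$.

We first replace $\nu$ by a measure on $(0,b]$ with finitely many
atoms, of rational weights, whose potential $U$ satisfies
\begin{equation}\label{ATOMS}
U(x)\ge f(x)-\eta\quad(x\ge\eta),\qquad U(x_0)<\varphi(x_0)+\eta.
\end{equation}
To do so, restrict $\nu$ to $[1/j,b]$ and truncate the kernel in
(\ref{GREEN}) at height $j$. The resulting functions are continuous
and increase to $\varphi$ as $j\to\infty$, uniformly on
$[\eta,\gamma]$ by Dini's theorem. Fix a large $j$, and approximate
the restricted measure weakly by measures on $[1/j,b]$ of the required
kind. The truncated potentials converge uniformly on $[\eta,\gamma]$,
and removing the truncation only increases them. For $x\ge\gamma$ we
have $f\le0\le U$. At $x_0>b$ the kernel itself is continuous in $t$.
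This gives (\ref{ATOMS}).

Clearing denominators, we can write $U=-(1/k)\ln|B|$, where $k$ is a
positive integer and $B$ is a finite product of factors $(z-t)/(z+t)$
with $t>0$. Neither depends on $L$. Let $j$ now be the least even
integer with $jk\ge L$, and put
\[
g(x)=e^{-L(1-\kappa)x}B(x+\eta)^j\ge0 .
\]
Let $x_1\in\{0,1\}$ be a point where the convex function $\kappa
x+\omega(x)$ takes its minimum on $[0,\infty)$. Define
\[
I=\int_{x_1}^\infty g(v)\,dv,\qquad
F(Lx)=\frac{e^{-\kappa Lx}}{I}\int_{x_1}^xg(v)\,dv.
\]

By (\ref{ATOMS}) and Lemma \ref{POTENTIAL}(iii), we have $g\ge
ce^{-(1+\eta)L}$ on a fixed interval around $x_0-\eta>1$. Hence $I\ge
ce^{-(1+\eta)L}$. Also $U(v+\eta)\ge f(v)-2\eta$ for $v\ge0$, and so
\[
g(v)/I\le Ce^{L(\kappa v+\omega(v)-h+3\eta)}.
\]
For $v$ between $x_1$ and $x$, the right side is largest at $v=x$.
Thus $|F(Lx)|\le Ce^{L(\omega(x)-h+3\eta)}$ for $x\le h/\kappa$. For
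$x\ge h/\kappa\ge1$ we simply have $0\le F(Lx)\le e^{-\kappa Lx}\le
e^{-hL}$.

It remains to find $\sigma$. The rational function $B^j-1$ vanishes at
infinity and has its poles in the left half-plane. On the imaginary
axis, $|B^j-1|\le j|B-1|$. By Plancherel's theorem, $B^j-1$ is the
Laplace transform of a function of $L^2$ norm $O(j)$. By the
Cauchy--Schwarz inequality, $B(x+\eta)^j=\hat\mu(x)$ for a signed
measure $\mu$ on $[0,\infty)$ with $\|\mu\|=O(L)$. Therefore
\[
F(t)=e^{-\kappa t}-\frac{e^{-\kappa t}}I\int_{t/L}^\infty g(v)\,dv
=e^{-\kappa t}-\frac1I\int\frac{e^{-t(1+y/L)}}{L(1-\kappa)+y}\,d\mu(y).
\]
This has the required form, with $\|\sigma\|\le C/I\le
Ce^{(1+\eta)L}$.
\end{proof}

\section{Effective reconstruction}

In this section we prove Theorem \ref{MAIN}(a). We take
$\gamma=\gamma(K)$, so that $\kappa=1/K$.

\subsection{Estimating the number of nodes}

\begin{prop}\label{SIZE}
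There is a procedure which, with probability at least $1-\delta/2$,
stops after $O(n\ln(n/\delta))$ returns and outputs a number $N\ge3$
with $n\le N\le Cn$.
\end{prop}

\begin{proof}
By (\ref{VISITS}) and Markov's inequality, $\Pr(T_m\le k)\le
C(k/n+\sqrt k)/m$. Also $\E(T_m)=mn$. So for a small absolute constant
$c_1>0$, we have
\[
c_1\min(m,n)\le T_m/m\le8n
\]
with probability at least $3/4$. For $m=2^j$, $j=1,2,\dots$, let $A_j$
be the median of $O(\ln(j/\delta))$ independent copies of $T_m/m$. We
can arrange that $A_j$ violates these bounds with probability at most
$\delta/(4j^2)$. Stop as soon as $A_j<c_1m$. If no violation occurs,
we stop with $m=O(n)$, and then $\min(m,n)\le A_j/c_1<m$. So $n\le
A_j/c_1\le8n/c_1$, and we output $N=\max(3,A_j/c_1)$.
\end{proof}

From now on we assume that such an $N$ has been found.

\subsection{Testing one scale}

Let $4c_0$ be the minimum of $(1-e^{-y})^2/y$ on $[\kappa,1]$. Put
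$L=\ln N+3\ln\ln N+C_1$, where $C_1\ge2$ is so large that the bound in
Lemma \ref{FILTER}(iii) is at most $c_0/(4N)$. Let $w$ and $\zeta$ be
given by that lemma.

\begin{prop}\label{TEST}
Let $1/(100N^2)\le a\le2K$. There is a test using at most
$CNL^5e^{2hL}$ returns which, with probability at least $3/4$, rejects
if $\tau\ge a$ and accepts if $\kappa\le\tau/a\le\kappa(1+\zeta)$.
\end{prop}

\begin{proof}
An {\it experiment} starts at a visit to $r$, follows the continuous
time walk for time $CL/a$, and then waits for the next return.
Successive experiments are independent. The outcome of an experiment
is
\[
Y=\int V(t)\,dw(t),\qquad\text{where}\quad
V(t)=\int_t^{t+1}X_{v/a}\,dv-\int_{t+1}^{t+2}X_{v/a}\,dv .
\]
Put $y_i=(1-\lambda_i)/a$. The eigenvalue $1$ cancels in $\E V(t)$,
and (\ref{HEAT}) gives
\[
\E Y=\frac1n\sum_{i=2}^n\frac{(1-e^{-y_i})^2}{y_i}\,\hat w(y_i).
\]
All terms are nonnegative. By Lemma \ref{FILTER},
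\begin{equation}\label{MEANS}
\E Y\le\frac{c_0}{4N}\quad\text{if }\tau\ge a,\qquad
\E Y\ge\frac{c_0}{N}\quad\text{if }
\kappa\le\frac\tau a\le\kappa(1+\zeta).
\end{equation}

We turn to the variance. By the Markov property, the monotonicity of
$p$, (\ref{DECAY}), and $1/n\le C\sqrt a$, we have
\[
\E\bigl(V(t)^2\bigr)\le4p(t/a)\int_0^2p(v/a)\,dv\le C\sqrt a\,p(t/a).
\]
For $t\le L$, Jensen's inequality gives $p(t/a)\le p(L/a)^{t/L}$.
Since $p$ is decreasing and $p\ge1/n\ge e^{-L}$, it follows that
$p(t/a)\le p(L/a)e^{(L-t)_+}$ for all $t\ge0$. In both cases of
(\ref{MEANS}) we have $y_i\ge\kappa$ for all $i\ge2$, so Lemma
\ref{FILTER}(i) gives
\[
p(L/a)\le\frac1n+e^{-L}+\frac1n\sum_{\kappa\le y_i<1}e^{-Ly_i}
\le\frac2n+\frac{\E Y}{4c_0}.
\]
By Minkowski's inequality and Lemma \ref{FILTER}(iv), we conclude that
\[
\E(Y^2)\le C\sqrt a\,L^4e^{2hL}\Bigl(\frac1N+\E Y\Bigr).
\]
Perform $\lceil C_2\sqrt a\,NL^4e^{2hL}\rceil$ experiments, and accept
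if the average outcome is at least $c_0/(2N)$. The variance of the
average is at most $(C/C_2)(1/N+\E Y)^2$. For large $C_2$,
(\ref{MEANS}) and Chebyshev's inequality bound the probability of
error by $1/8$.

The number of steps taken in time $CL/a$ is a Poisson variable,
independent of the path. So by (\ref{VISITS}), the expected number of
returns used by one experiment is at most
\[
1+C\Bigl(\frac L{an}+\sqrt{\frac La}\Bigr)\le\frac{CL}{\sqrt a}.
\]
Since $\sqrt a\,N\ge1/10$, the expected total is at most
$CNL^5e^{2hL}$, whatever the value of $a$. We abort and reject if
eight times this bound is reached. This adds at most $1/8$ to the
probability of error.
\end{proof}

\subsection{Reconstructing the eigenvalue gap}

Consider the scales $a_j=(1+\zeta)^j/(100N^2)$, $j\ge0$, that do not
exceed $2K$. There are $N^{O(1)}$ of them. Observe $O(\ln(N/\delta))$
independent blocks of $CNL^5e^{2hL}$ returns each. For every scale,
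run the test on each block and take the majority answer. The same
blocks serve all scales. By the union bound, with probability at least
$1-\delta/2$ the answer is right at every scale where Proposition
\ref{TEST} prescribes one. We output the smallest accepted scale.

No scale $a_j\le\tau$ is accepted. On the other hand $a_0\le\tau\le2$
by (\ref{DECAY}). So the largest scale $a_j\le K\tau$ satisfies
$\kappa\le\tau/a_j\le\kappa(1+\zeta)$, and it is accepted. Hence the
output is a $K$-estimate. Since $Ne^{2hL}=O(N^\gamma(\ln N)^{6h})$,
this proves Theorem \ref{MAIN}(a).

\section{Cayley graphs}

We now build two graphs whose spectra differ essentially by the
measure of Lemma \ref{HIDE}. Fix rational numbers $3/4\le
a<\lambda<1$, and fix $h>0$ and $0<\eta<1/50$. Put
$R=\lceil(h+2)/\eta\rceil+3$. In this section $N$ is a large power of
$2$, and $\ell=\lfloor\ln^2N\rfloor$.

\begin{prop}\label{REALIZE}
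Let $\sigma$ be a signed measure on $[0,a]$ with $\|\sigma\|\le
N^{1-7\eta}$, and suppose that $F_k=\lambda^k+\int x^k\,d\sigma(x)$
vanishes for $0\le k<R$. Then there are simple bipartite Cayley graphs
$G_0,G_1$ on the same elementary abelian $2$-group, with $n$ nodes,
the same degree $d$, and transition matrices $M_0,M_1$, such that:

{\rm (i)} $N\le n\le N^{1+21\eta}$, \ $d\le N^{17\eta}$, and
$d^2\ge N^\eta\, n/N$.

{\rm (ii)} Both spectra contain $\pm1$, and that of $M_1$ contains
$\pm\lambda$, each with multiplicity one. In each graph, the remaining
eigenvalues have modulus at most $a+\ell^{-2}$, and at least $N$ of
them are at least $a-\ell^{-2}$.

{\rm (iii)} $|\trace(M_1^k)-\trace(M_0^k)-2F_k|\le N^{-h}$ for all
even $k\le\ell$.
\end{prop}

The proof occupies the next three subsections.

\subsection{Getting rid of weights}

A {\it weighting} of an elementary abelian $2$-group $\Gamma$ is a
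nonnegative integer function $w$ on $\Gamma$, with total $W>0$. Its
{\it eigenvalues} are the numbers $W^{-1}\sum_gw(g)\chi(g)$, where
$\chi$ runs over the characters of $\Gamma$. For the indicator of a
set of generators, they are the eigenvalues of the walk on the Cayley
graph. Removing the weights will create many new eigenvalues, but we
can make them the same in both graphs.

\begin{lemma}\label{SIMPLE}
Let the weightings $w_0,w_1$ of $\Gamma$ be rearrangements of each
other, with total $W$, and let $q\ge\max(W,2)$ be a power of $2$.
There are simple bipartite Cayley graphs $G_0,G_1$ of degree $qW$ on
$\Gamma\times\Z_2\times\F_q^2$ with the following property. The
spectrum of $M_i$ consists of the eigenvalues of $w_i$, their
negatives, and a multiset independent of $i$ whose elements have
modulus at most $\max w_i/W$.
\end{lemma}

\begin{proof}
List the support of $w_i$ as $g^i_1,g^i_2,\dots$, in such a way that
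$w_0(g^0_t)=w_1(g^1_t)$. Choose sets $A_t\subseteq\F_q$ of these
sizes, and distinct elements $c_t\in\F_q$. The generators of $G_i$ are
the $qW$ distinct elements
\[
(g^i_t,\ 1,\ x,\ c_tx+z),\qquad x\in\F_q,\ z\in A_t .
\]
The characters of $\F_q^2$ are $(x,y)\mapsto\psi(ux+vy)$, where $\psi$
is a fixed nontrivial additive character of $\F_q$. So the eigenvalues
of $M_i$ are
\[
\pm\frac1W\sum_{t:\ u+c_tv=0}\chi(g^i_t)\sum_{z\in A_t}\psi(vz),
\]
indexed by $\chi$, the sign, and $(u,v)$. For $(u,v)=(0,0)$ we get the
eigenvalues of $w_i$ and their negatives. For any other $(u,v)$, at
most one $t$ contributes, and the factor $\chi(g_t^i)=\pm1$ is
absorbed by the sign.
\end{proof}

\subsection{A base and a fibre}

Our weightings have two ingredients. A large {\it base} carries the
eigenvalue $\lambda$. A small {\it fibre} has eigenvalues that we can
move, and each of them will be repeated $2N$ times.

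{\it The base.} Let $D$ be the largest integer not exceeding
$N^{1/(2R)}$ for which $D_0=D/2$ and $D_1=D(1-\lambda)/(2-2a)$ are
integers. Then $D\sim N^{1/(2R)}$ and $D\le N^\eta$. Choose
$v_1,\dots,v_D$ independently and uniformly from $\Z_2^{\log_2N}$, and
consider the subsets
\[
S_i=\{(v_j,1):j\le D_i\}\cup\{(v_j,0):j>D_i\}\qquad(i=0,1)
\]
of $\Gamma'=\Z_2^{\log_2N}\times\Z_2$. For a character $\theta$ of
$\Gamma'$, let $y_i(\theta)$ be its average over the $D$ listed
elements of $S_i$. We can fix the $v_j$ so that
\begin{itemize}
\item no nonempty set of at most $R$ of them has sum $0$;
\item $|y_i(\theta)|\le D^{-1/3}$ whenever $\theta$ is nontrivial on
the first factor.
\end{itemize}
Indeed, the first condition fails with probability at most
$RD^R/N=o(1)$. By Hoeffding's inequality, the second fails with
probability at most $8N\exp(-D^{1/3}/2)=o(1)$.

We call the $2N$ numbers $a+(1-a)y_i(\theta)$ the {\it base
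eigenvalues}. The two characters that are trivial on the first factor
give $1$ and $a$ for $i=0$, and $1$ and $\lambda$ for $i=1$. So for a
polynomial $p$, the sum of $p$ over the base eigenvalues for $i=1$,
minus the same sum for $i=0$, is
\begin{equation}\label{BASE}
p(\lambda)+\int p\,d\mu,
\end{equation}
where $\mu$ is a signed measure supported within $D^{-1/3}$ of $a$,
and $\|\mu\|\le4N$.

The expression (\ref{BASE}) vanishes if $\deg p\le R$. To see this,
note that $\sum_\theta y_i(\theta)^k$ is $2ND^{-k}$ times the number
of $k$-tuples from $S_i$ with sum $0$. For $k\le R$, these are the
tuples that use every element an even number of times, and their
number does not depend on $i$.

{\it The fibre.} Let $Q$ be the power of $2$ with $N^\eta\le
Q<2N^\eta$. Put
\[
x_j=\frac{a(2j+1-Q)}Q\quad(0\le j<Q),\qquad \rho=\frac a{Q^3},
\]
and write $\Delta p(x)=p(x+\rho)+p(x-\rho)-2p(x)$. Let
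$n_0,\dots,n_{Q-1}$ be integers, to be chosen later, such that
\begin{equation}\label{INTEGERS}
\sum_jn_j=0,\qquad\sum_j|n_j|<Q^2 .
\end{equation}

Let $X=\Z_2^{\log_2Q}$, with basis $e_0,e_1,\dots$. The map
$x(\xi)=(a/Q)\sum_l2^l\xi(e_l)$ is a bijection from the characters of
$X$ to the points $x_j$. Choose characters
$\chi_t=(\xi^0_t,\xi^1_t,\xi^2_t)$ of $X\times X\times X^2$, for $1\le
t\le\frac12\sum|n_j|$, as follows. The $\xi^2_t$ are distinct and
nontrivial. The point $x_j$ occurs $(n_j)_+$ times among the
$x(\xi^1_t)$, and $(-n_j)_+$ times among the $x(\xi^0_t)$.

Let $H=X\times X\times X^2\times\Z_2$, a group of order $2Q^4$, and
number its first two factors $0$ and $1$. Define a weighting $u_i$ of
$H$ by giving weight $2^lQ^6$ to the vector $e_l$ of factor $i$, and
weight $Q^2+\sum_t\chi_t(g)$ to $(g,1)$ for every $g\in X\times
X\times X^2$. All other weights are $0$. Then $u_0$ and $u_1$ are
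rearrangements of each other, with total $Q^7$. At the two characters
of $H$ extending $\chi=(\xi^0,\xi^1,\xi^2)$, the eigenvalues of $u_i$,
multiplied by $a$, are
\[
x(\xi^i)\pm
\begin{cases}
a/Q&\text{if $\chi$ is trivial},\\
\rho&\text{if $\chi$ is one of the $\chi_t$},\\
0&\text{otherwise.}
\end{cases}
\]
Omitting the trivial character of $H$, we call these numbers the {\it
fibre eigenvalues}. They lie in $[-a,a]$. Without the terms $\pm\rho$
they would form the same multiset for both values of $i$. So the sum
of $p$ over the fibre eigenvalues for $i=1$, minus the same sum for
$i=0$, is $\sum_jn_j\Delta p(x_j)$.

{\it The graphs.} Write $a=A/B$ with positive integers $A,B$. Define a
weighting $w_i$ of $\Gamma=\Gamma'\times H$ by
\[
w_i(0,z)=2AD\,u_i(z),\qquad w_i(s,z)=(B-A)Q^3\qquad(s\in S_i,\ z\in H),
\]
and $w_i=0$ elsewhere. The two weightings are rearrangements of each
other, their total is $W=2BDQ^7$, and their maximum is $aW/2$. The
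characters that are trivial on $H$ give the base eigenvalues. The
other characters give every fibre eigenvalue $2N$ times.

Apply Lemma \ref{SIMPLE} with $W\le q<2W$. We get $n=8NQ^4q^2$ and
$d=qW$, where $W=O(N^{8\eta})$. Since $d^2N/n=W^2/(8Q^4)$, part (i) of
the proposition follows. Part (ii) holds because
$D^{-1/3}\le\ell^{-2}$. For $p(x)=x^k$ with $k$ even, we have
\begin{equation}\label{TRACES}
\trace(M_1^k)-\trace(M_0^k)
=2\Bigl(p(\lambda)+\int p\,d\mu+2N\sum_jn_j\Delta p(x_j)\Bigr).
\end{equation}

\subsection{Choosing the integers}\label{ROUNDING}

For polynomials $p$ of degree at most $\ell$, put
\[
\|p\|=\max_{[-a,a]}|p|,\qquad
\Lambda(p)=\frac1{2N}\Bigl(\int p\,d\sigma-\int p\,d\mu\Bigr).
\]
By (\ref{TRACES}), part (iii) asks for integers satisfying
(\ref{INTEGERS}) and
\begin{equation}\label{GOAL}
\Bigl|\sum_jn_j\Delta p(x_j)-\Lambda(p)\Bigr|\le\frac{N^{-h-1}}4
\qquad(p(x)=x^k,\ k\le\ell).
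\end{equation}
We first find real coefficients that give no error at all, and then
round them.

If $\deg p<R$, then both integrals equal $-p(\lambda)$, so
$\Lambda(p)=0$. In general, Markov's inequality for polynomials gives
$\|p'\|\le2\ell^2\|p\|$. The integral $\int(x-a)^k\,d\mu$ has modulus
at most $1$ for $k<R$, and at most $4ND^{-k/3}$ for every $k$.
Expanding $p$ around $a$, we get $|\int p\,d\mu|\le
C\ell^{2R}N^{5/6}\|p\|$. Since $7\eta<1/6$, it follows that
$|\Lambda(p)|\le N^{-7\eta}\|p\|$. Subtracting from $p$ its linear
Taylor polynomial at $0$, we also get
\[
|\Lambda(p)|\le N^{-7\eta}\|p''\|.
\]
We have $\Delta p(x_j)=\rho^2p''(x_j')$ for some $x_j'$ within $\rho$
of $x_j$. These points lie in $[-a,a]$, and every point of $[-a,a]$ is
within $2/Q$ of one of them. Markov's inequality for $p''$ now gives
$\|p''\|\le2\rho^{-2}\max_j|\Delta p(x_j)|$. Since
$\rho^{-2}=O(N^{6\eta})$, we obtain $|\Lambda(p)|\le\max_j|\Delta
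p(x_j)|$. By duality, there are real numbers $c_j$ such that
\[
\Lambda(p)=\sum_jc_j\Delta p(x_j)\quad(\deg p\le\ell),\qquad
\sum_j|c_j|\le1 .
\]

The operator $\Delta$ maps the polynomials of degree less than $R$
onto those of degree less than $R-2$. So the sequence $(c_j)$ is
orthogonal to all polynomials in $j$ of degree less than $R-2$. This
means that
\[
\sum_jc_jz^j=(z-1)^{R-2}\,Y(z)
\]
for a real polynomial $Y$. Round each coefficient of $Y$ to a nearest
integer to get $\tilde Y$, and define the $n_j$ by
$\sum_jn_jz^j=(z-1)^{R-2}\tilde Y(z)$. Then $\sum n_j=0$ and
$\sum|n_j|\le1+2^RQ$, so (\ref{INTEGERS}) holds.

The error $\sum_j(n_j-c_j)\Delta p(x_j)$ is a combination of at most
$Q$ finite differences of $\Delta p$, of order $R-2$ and step $2a/Q$,
with coefficients of modulus at most $1/2$. For $p(x)=x^k$ with
$k\le\ell$, its modulus is therefore at most
\[
Q\,(2/Q)^{R-2}\cdot2\ell^{R-2}\le C\ell^{R}N^{-h-2}.
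\]
This proves (\ref{GOAL}), and with it Proposition \ref{REALIZE}.

\subsection{Comparing the return distributions}

Proposition \ref{REALIZE} controls the return probabilities $P^i_k$ of
the graphs $G_i$. The observer, however, samples from the
distributions $s^i_k$ of the first return. Both vanish for odd $k$.

\begin{lemma}\label{HELLINGER}
Let $G_0,G_1$ be as in Proposition \ref{REALIZE}. Suppose that
$(P^1_k-P^0_k)^2\le\vartheta\,(a^k+1/n)$ for all $k\le\ell$, where
$\vartheta\ge N^{-C}$. Then
\[
\sum_k\Bigl(\sqrt{s^1_k}-\sqrt{s^0_k}\Bigr)^2\le
C\,\frac nN\,\ell\,\vartheta .
\]
\end{lemma}

\begin{proof}
We first estimate $s_k$ in either graph, for even $k\ge2$. Let $M'$ be
$M$ without the row and column of $r$, and let $v$ be the deleted
column without its diagonal entry. Then $s_k=v\T(M')^{k-2}v$ and
$v\T v=1/d$. The graph is connected and bipartite, so the extreme
eigenvalues of $M'$ are $\pm\beta$ for some $\beta<1$. By interlacing,
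the others lie in $[-\lambda,\lambda]$. Hence, for some $A\ge0$,
\[
s_k=A\beta^{k-2}+O(\lambda^{k}/d).
\]
Since $\sum s_k=1$, $\sum ks_k=n$ and $d\to\infty$, we get
$A/(1-\beta^2)\to1$ and $2A/(1-\beta^2)^2=n+o(1)$. Thus
$1-\beta\sim1/n$ and $A\sim2/n$. As $\lambda^\ell$ is smaller than any
power of $1/n$, we have $s_k\sim2\beta^k/n$ uniformly for even
$k>\ell$.

For even $2\le k\le\ell$, part (ii) of the proposition and
$\trace(M^2)=n/d$ give
\[
\frac2n+(1-o(1))\frac Nna^k\le P_k\le\frac4n+\frac{Ca^k}d .
\]
The renewal equation gives $P_k-\sum_{0<j<k}P_jP_{k-j}\le s_k\le P_k$.
By part (i),
\[
\sum_{0<j<k}P_jP_{k-j}\le
C\Bigl(\frac\ell{n^2}+\frac1{nd}+\frac{\ell a^k}{d^2}\Bigr)
=o\Bigl(\frac1n+\frac Nna^k\Bigr).
\]
From now on let $\beta$ be the larger of its two values for $G_0$ and
$G_1$, and put $B_k=\beta^k/n$. Combining the two ranges of $k$, we
have shown that
\begin{equation}\label{FIRST}
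c\,\frac Nn\,(a^k+B_k)\le s^0_k+s^1_k\le C(a^k+B_k)
\qquad(k=2,4,\dots).
\end{equation}

Put $E_k=a^{k/2}+n^{-1/2}e^{-k/\ell}$. Then
$|P^1_k-P^0_k|\le\sqrt\vartheta\,E_k$ for all $k$. For $k\le\ell$ this
follows from the hypothesis, and for $k>\ell$ from
$|P^1_k-P^0_k|\le2\lambda^k$. By the last identity in (\ref{BASIC}),
the generating functions satisfy
\[
s^1(z)-s^0(z)=\bigl(P^1(z)-P^0(z)\bigr)\bigl(1-s^0(z)\bigr)
\bigl(1-s^1(z)\bigr).
\]
Summing geometric series, we see that convolution with the sequence
$(a^k)$ increases $E$ and $B$ by at most a constant factor, that
$(E*B)_k\le CB_k$, and that $(B*B)_k=(k+1)B_k/n$. So the upper bound
in (\ref{FIRST}) gives
\[
|s^1_k-s^0_k|\le C\sqrt\vartheta\,\bigl(E_k+(1+k/n)B_k\bigr).
\]
By the lower bound in (\ref{FIRST}), the sum in the lemma is at most
\[
\sum_{k=2,4,\dots}\frac{(s^1_k-s^0_k)^2}{s^0_k+s^1_k}
\le C\,\frac nN\,\vartheta\sum_{k\ge0}\Bigl(\frac{a^k}{a^k+B_k}
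+e^{-2k/\ell}\beta^{-k}+\Bigl(1+\frac kn\Bigr)^2B_k\Bigr).
\]
The three terms sum to $O(\ln n)$, $O(\ell)$ and $O(1)$, respectively.
\end{proof}

\subsection{The lower bound}

We can now prove Theorem \ref{MAIN}(b). Choose rational numbers
$0<\kappa_0<1/K$ and $3/4\le a<1$, and put
\[
\lambda=1-\kappa_0(1-a),\qquad\kappa=\frac{\ln\lambda}{\ln a}.
\]
Let $\gamma$ and $h$ be the values corresponding to this $\kappa$. As
$a\to1$ we have $\kappa\to\kappa_0$. So by Lemma \ref{EXPONENT} we can
make the choice so that $\gamma>\gamma(K)-\eps/2$.

Fix a small $\eta>0$. Apply Lemma \ref{HIDE} with $L=(1-8\eta)\ln N$
and the points $t_k=k\ln(1/a)$, $0\le k<R$. The image of the resulting
measure under $y\mapsto a^y$ is a signed measure on $[0,a]$, of total
variation at most $N^{1-7\eta}$. For this measure $F_k=F(k\ln(1/a))$.
Thus $F_k=0$ for $k<R$, and
\[
|F_k|\le N^{-h+(8h+1)\eta}(1+Na^k)^{1/2}\qquad(k\ge0).
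\]
Let $G_0,G_1$ be the graphs of Proposition \ref{REALIZE}. By part
(ii) they are connected, $G_1$ has gap $\kappa_0(1-a)$, and $G_0$ has
gap at least $1-a-\ell^{-2}$. For large $N$, the ratio of the gaps
exceeds $K$.

By part (iii) and (\ref{BASIC}), the hypothesis of Lemma
\ref{HELLINGER} holds with $\vartheta=9N^{-\gamma+8\gamma\eta}$. So
the sum in that lemma, which is the squared Hellinger distance of the
two return distributions, is at most $N^{-\gamma+(8\gamma+22)\eta}$.
The squared Hellinger distance is subadditive over independent
samples, and it bounds the square of the total variation distance.
Hence the two distributions of $(T_1,\dots,T_m)$ have total variation
distance at most
\[
\bigl(mN^{-\gamma+(8\gamma+22)\eta}\bigr)^{1/2}.
\]
Given a bound $\bar n$ on the number of nodes, let $N$ be the largest
power of $2$ with $N^{1+21\eta}\le\bar n$. If $\eta$ is small enough,
then $d\le\bar n^{\eps}$, and the distance tends to $0$ for
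$m\le\bar n^{\gamma(K)-\eps}$. This proves Theorem \ref{MAIN}(b).

No number is a $K$-estimate for both graphs. So an estimator that
succeeds on both with probability $2/3$ requires total variation
distance at least $1/3$. Together with part (a), this gives
$m_K(n)=n^{\gamma(K)+o(1)}$.

\section{Concluding remarks}

1. If we count steps of the walk instead of returns, the answer is
$n^{\gamma(K)+1+o(1)}$. For the upper bound, use $\E(T_m)=mn$. For the
lower bound, the graphs of Proposition \ref{REALIZE} satisfy
$P_k\le2/n+\lambda^k$, so $t$ steps produce $O(1+t/n)$ returns in
expectation. In either version we count only observations. We have not
considered the cost of computing the measure $w$, which depends only
on $K$ and $N$.

\medskip

2. Some assumption on the root is needed, since \cite[Example 2]{BKLRT}
gives regular graphs with the same return distribution and very
different gaps. But Theorem \ref{MAIN}(a) uses little of transitivity.
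It is enough that $G$ is regular, and that some unit eigenvector for
$\lambda_2$ has an entry of modulus at least $n^{-1/2}$ at $r$. The
weights $1/n$ in (\ref{HEAT}) are then replaced by the squared entries
at $r$ of an orthonormal basis of eigenvectors. The bound of \cite{LO}
holds for these weights as well, and the proof is otherwise unchanged.
Every connected regular graph has such a root.

\medskip

3. Two questions remain open.

\medskip

\noindent {\bf Problem:} The degree of our graphs is an arbitrarily
small power of $n$, but it is not bounded. What is the exponent for
node-transitive graphs of a fixed degree $d$? Does it tend to
$\gamma(K)$ as $d\to\infty$?

\medskip

\noindent {\bf Problem:} The upper bound exceeds $n^{\gamma(K)}$ by a
power of $\ln n$, while the lower bound loses a factor $n^{o(1)}$. Is
$m_K(n)\ge n^{\gamma(K)}/(\ln n)^C$ for all large $n$?

\end{document}
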